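\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\N}{\mathcal N}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\FG}{\mathsf{G}}
\newcommand{\FA}{\mathsf{AG}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PA}{\mathsf{PA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fans in free groups and functor-spaces]{Short proofs of Banakh's theorems on fans in free topological groups and functor-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-space, Ascoli space, fan, $k$-network, free topological group, free paratopological group, functor}
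\subjclass[2020]{54D50, 22A05, 54B30, 54E20}

\begin{abstract}
A fan is a compact-finite family of sets that fails to be locally finite. Banakh used fans to determine the generalized metric spaces whose free (para)topological groups, and more general functor-spaces, are $k$-spaces or Ascoli spaces. We derive these results from one decomposition lemma and two short constructions of fans. For groups, all the topological information needed comes directly from the universal property. The theorem on functors is proved with two corrections, both shown to be necessary.
\end{abstract}

\maketitle

\section{Introduction and survey of main results}

In this paper we shorten the main line of argument of Banakh's memoir \cite{B}. That line leads to a characterization of the $k$-space and Ascoli properties in free (para)topological groups \cite[Theorems 1.15--1.18]{B} and to a theorem on monadic functors \cite[Theorem 1.25]{B}. The characterization extends a theorem of Arhangel'skii, Okunev and Pestov \cite{AOP} and answers questions from \cite{AT} and \cite{GKP}. The other applications in the memoir, such as those to function spaces and weak topologies, are not treated here.

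\begin{definition}
An indexed family of subsets of a space is {\em compact-finite} ({\em compact-countable}) if every compact set meets only finitely (countably) many of its members. A {\em $\Fin^\kappa$-fan} is a compact-finite family $(F_\alpha)_{\alpha<\kappa}$ of finite sets which is not locally finite. It is {\em strong} if there is a compact-finite family of $\IR$-open sets $U_\alpha\supset F_\alpha$. Here an {\em $\IR$-open} set is a union of cozero sets.
\end{definition}

As in \cite{B}, empty members are allowed, so a (strong) $\Fin^\w$-fan yields a (strong) $\Fin^{\w_1}$-fan. For families of finite sets, the ``strict'' fans of \cite{B} are the same as the strong ones.

A family $\N$ of subsets of $X$ is a {\em $k$-network} if, whenever a compact set $K$ lies in an open set $U$, some finite union of members of $\N$ lies between $K$ and $U$. A subset of $X$ is {\em bounded} if each $f\in C(X)$ is bounded on it. A Tychonoff space $X$ is
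\begin{itemize}
\item {\em cosmic} if it has a countable network;
\item an {\em $\aleph$-space} if it has a $\sigma$-locally finite $k$-network;
\item an {\em $\aleph_k$-space} (a {\em $\bar\aleph_k$-space}) if it has a compact-countable $k$-network (of closed sets);
\item {\em $\mu$-complete} if its bounded subsets have compact closures;
\item a {\em $k_\IR$-space} if a real function on $X$ is continuous as soon as its restrictions to compact sets are;
\item {\em Ascoli} if the compact subsets of $C_k(X)$ are equicontinuous.
\end{itemize}
A {\em $k_\w$-space} is a space whose topology is determined by a countable cover by compact sets. We write $\FG(X)$, $\FA(X)$, $\PG(X)$ and $\PA(X)$ for the free topological, free Abelian topological, free paratopological and free Abelian paratopological groups of $X$.

\begin{theorem}[Banakh]\label{t:G}
Let $X$ be a $\mu$-complete Tychonoff $k_\IR$-space and let $H=\FG(X)$ \textup{[}resp.\ $H=\FA(X)$\textup{]}. The following conditions are equivalent:
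\begin{enumerate}
\item[\textup{1)}] $X$ is discrete or a cosmic $k_\w$-space \textup{[}resp.\ the topological sum of a discrete space and a cosmic $k_\w$-space\textup{]}.
\item[\textup{2)}] $H$ is discrete or a cosmic $k_\w$-space \textup{[}resp.\ the product of a discrete space and a cosmic $k_\w$-space\textup{]}.
\item[\textup{3)}] $X$ is an $\aleph_k$-space and $H$ is a $k$-space.
\item[\textup{4)}] $X$ is a $\bar\aleph_k$-space and $H$ is Ascoli.
\item[\textup{5)}] $X$ is a $\bar\aleph_k$-space and $H$ has no strong $\Fin^{\w_1}$-fan.
\item[\textup{6)}] $X$ is an $\aleph_k$-space and $H$ has neither a strong $\Fin^\w$-fan nor a $\Fin^{\w_1}$-fan.
\end{enumerate}
\end{theorem}

\begin{theorem}[Banakh]\label{t:P}
For the same spaces $X$ and $H=\PG(X)$ \textup{[}resp.\ $H=\PA(X)$\textup{]}, conditions \textup{(1), (2), (3), (6)} are equivalent when ``cosmic'' is replaced by ``countable''.
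\end{theorem}

The terms in the next theorem are explained in Section~\ref{s:F}.

\begin{theorem}\label{t:F}
Let $F$ be a continuous, monomorphic, bounded, $\II$-regular functor with finite supports in the category of Tychonoff spaces, which is part of a monad preserving disjoint supports. Let $X$ be a $\mu$-complete Tychonoff $\aleph$-space and a $k_\IR$-space.
\begin{enumerate}
\item[\textup{1)}] If $F(n)\ne F_1(n)$ for some $n$ and $FX$ has no strong $\Fin^\w$-fan, then $X$ is metrizable or a topological sum of cosmic $k_\w$-spaces.
\item[\textup{2)}] If $F$ does not preserve preimages and $FX$ has no strong $\Fin^{\w_1}$-fan, then $X$ is metrizable with a compact set of non-isolated points, or is the topological sum of a cosmic $k_\w$-space and a discrete space.
\item[\textup{3)}] If $F$ strongly fails to preserve preimages and $FX$ has no strong $\Fin^{\w_1}$-fan, then $X$ is discrete or a cosmic $k_\w$-space.
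\end{enumerate}
\end{theorem}

Theorems~\ref{t:G} and \ref{t:P} have exactly the hypotheses of \cite{B}. Theorem~\ref{t:F} differs from the printed \cite[Theorem 1.25]{B} in two places. The printed statement omits the continuity of $F$, although the propositions used in its proof assume it, and it has $\w$ in place of $\w_1$. Section~\ref{s:ex} shows that the statement is false without either correction.

In \cite{B} the theorems on groups are reached through functors with finite supports, the Hartman--Mycielski construction, six types of topological algebras, and the structure of compact sets in free universal algebras. Three changes shorten the route.
\begin{itemize}
\item We map the free group into three concrete groups: the space $L_p(X)$ of finitely supported measures, the group of its translations and dilations, and the real line with the topology of rays. This replaces the theory of functors and free algebras. The proof of Theorems~\ref{t:G} and \ref{t:P} is complete at the end of Section~\ref{s:G}.
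\item Our cofans converge to compact sets rather than to points. This removes the tree argument that \cite{B} uses to obtain a $k$-network of bounded sets.
\item Two lemmas about one binary operation replace the six types of algebras.
\end{itemize}

The plan of using one countable and one uncountable fan is Banakh's. It goes back to Tanaka \cite{Ta} and Gruenhage \cite{Gr80}, and our group words are variants of those in \cite{B}. The closest later work known to us is that of Lin, Lin and Liu \cite{LLL1,LLL2}, who treat stratifiable spaces using the structure theory of free topological groups. Gabriyelyan \cite{Ga1} simplified Banakh's separate theorem on free locally convex spaces, also by means of norm bounds for measures. Other borrowed ideas are credited where they occur.

\section{Some notation and general tools}

The following observation is from \cite{B}; its Ascoli part is also in \cite{GKP}.

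\begin{proposition}\label{p:nofan}
A Hausdorff $k$-space has no $\Fin^\kappa$-fan. An Ascoli space or a $k_\IR$-space has no strong $\Fin^\kappa$-fan.
\end{proposition}

\begin{proof}
Let $(F_\alpha)$ be a compact-finite family of finite sets and $w$ a point. In a $k$-space the union of the sets $F_\alpha\not\ni w$ is closed, so the family is locally finite at $w$.

Now let $(U_\alpha)$ be a compact-finite family of open sets $U_\alpha\supset F_\alpha$. Discard the finitely many indices with $w\in U_\alpha$. Take continuous $f_\alpha\ge0$, equal to $1$ on $F_\alpha$ and to $0$ off $U_\alpha$. The set $\{0\}\cup\{f_\alpha\}_\alpha$ is compact in the compact-open topology, so in an Ascoli space it is equicontinuous. In a $k_\IR$-space, $\sum_\alpha f_\alpha$ is continuous. In both cases some neighborhood of $w$ misses all the remaining $F_\alpha$.
\end{proof}

In this section and the next, $X$ is a $\mu$-complete Tychonoff $\aleph_k$-space and a $k_\IR$-space. A convergent sequence is {\em non-trivial} if its terms differ from each other and from its limit. We use three standard facts.
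\begin{enumerate}
\item[(F1)] Compact subsets of $X$ are metrizable, since they have countable networks \cite[3.1.19]{En}.
\item[(F2)] A set with relatively clopen trace on every compact set is clopen, since its characteristic function is continuous. In particular, $X$ is discrete unless it contains a non-trivial convergent sequence.
\item[(F3)] A clopen hemicompact set $Y\subset X$ is a cosmic $k_\w$-space.
\end{enumerate}
To see (F3), take compact sets $K_0\subset K_1\subset\cdots$ in $Y$ such that each compact subset of $Y$ lies in one of them. By (F1), $Y$ is cosmic. Let $A\subset Y$ have closed trace on each $K_n$ and let $y\in Y\setminus A$. Applying Tietze's theorem on $K_0,K_1,\dots$ in turn, we get a function $f$ on $Y$, continuous on each $K_n$, with $f|A=0$ and $f(y)=1$. Since $Y$ is a $k_\IR$-space, $f$ is continuous, so $y\notin\bar A$.

\begin{definition}
A decreasing sequence of sets $(B_n)_{n\in\w}$ {\em converges} to a compact set $K$ if each neighborhood of $K$ contains some $B_n$. If, in addition, all $B_n$ are unbounded, the sequence is a {\em cofan}.
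\end{definition}

The splitting of a $k$-network into countable classes in the next proof is standard; compare \cite{B,LLL1}.

\begin{lemma}\label{l:dec}
If $X$ has no cofan, then it has a compact-finite partition $(X_i)$ with the following properties.
\begin{enumerate}
\item[\textup{a)}] If $X$ is a $\bar\aleph_k$-space, then each $X_i$ is a clopen cosmic $k_\w$-subspace.
\item[\textup{b)}] If only countably many $X_i$ contain the terms of a non-trivial sequence convergent in $X$, then $X=Y\oplus D$ with $Y$ a cosmic $k_\w$-space and $D$ discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a compact-countable $k$-network, consisting of closed sets if possible, and add all finite intersections to it. Let $K$ be compact. There are countably many finite covers of $K$ by members that meet $K$. Intersecting the unions of the first $n$ covers, we get a decreasing sequence $(B_n)$ converging to $K$, and each $B_n$ is a finite union of members. As there is no cofan, $B_n$ is bounded for large $n$. So the non-empty bounded members form a $k$-network $\N$.

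Each member of $\N$ has compact closure and hence meets only countably many others. Call two members equivalent if they are joined by a finite chain of members in which consecutive sets meet. The classes are countable and their unions $X_i$ partition $X$. The partition is compact-finite, because each compact set is covered by finitely many members.

(a) Here the members are compact. So the $X_i$ cut each compact set into finitely many closed pieces, and each $X_i$ is hemicompact. Apply (F2) and (F3).

(b) By (F1), each infinite member contains the terms of a non-trivial convergent sequence. So there are only countably many infinite members; let $Y$ be the union of their closures. Any compact set $K$ is covered by a compact subset of $Y$ and a finite set, so $K\setminus Y$ is a finite set of isolated points of $K$. By (F2), $Y$ is clopen and $D=X\setminus Y$ is discrete. Being $\sigma$-compact, $Y$ meets only countably many $N\in\N$. Finite unions of the sets $\bar N\cap Y$ show that $Y$ is hemicompact. Apply (F3).
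\end{proof}

\section{Constructing $\Fin$-fans in topological magmas}

Let $H$ be a topological magma, that is, a space with a continuous binary operation, and let $\delta:X\to H$ be continuous.

\begin{definition}
For a map $\sigma$ from $H$ to the finite subsets of $X$ and for $A\subset X$, put
$$A^\sigma=\{w\in H:\sigma(w)\cap A\ne\emptyset\}.$$
We call $\sigma$ a {\em support map} if $U^\sigma$ is $\IR$-open for each open $U\subset X$, and $\bigcup_{w\in C}\sigma(w)$ is bounded for each compact $C\subset H$.
\end{definition}

By $\mu$-completeness, a support map turns each compact-finite family $(A_i)$ in $X$ into a compact-finite family $(A_i^\sigma)$ in $H$.

\begin{lemma}\label{l:w}
Assume that $X$ has a cofan. Let $\sigma$ be a support map, $(P_n)_{n\in\w}$ a compact-finite family of $\IR$-open subsets of $H$, and $L\subset H$ a compact set. Suppose that points $c_{n,m}\in H$ satisfy:
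\begin{enumerate}
\item[\textup{1)}] for each $n$, the sequence $(c_{n,m})_{m\in\w}$ converges to a point of $L$;
\item[\textup{2)}] for each $n,m$, we have $\delta(x)c_{n,m}\in P_n\cap\{x\}^\sigma$ for all but finitely many $x\in X$.
\end{enumerate}
Then $H$ has a strong $\Fin^\w$-fan.
\end{lemma}

\begin{proof}
Let $(B_n)$ be a cofan converging to $K$. Choose $f_n\in C(X)$ unbounded above on $B_n$ and put $U_{n,m}=\{f_n>m\}$. The set $B_n\cap U_{n,m}$ is infinite, so it contains a point $x_{n,m}$ with
$$w_{n,m}:=\delta(x_{n,m})c_{n,m}\in P_n\cap U_{n,m}^\sigma.$$
The $\IR$-open sets on the right form a compact-finite family. Indeed, a compact set meets finitely many $P_n$ and, for each $n$, finitely many $U_{n,m}^\sigma$.

If the family $(\{w_{n,m}\})$ were locally finite, the compact set $\delta(K)L$ would have a neighborhood $O$ containing $w_{n,m}$ for only finitely many $(n,m)$. Choose open sets $V\supset K$ and $W\supset L$ with $\delta(V)W\subset O$, and then $n$ with $B_n\subset V$. Now $w_{n,m}\in O$ for all large $m$, a contradiction.
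\end{proof}

\begin{lemma}\label{l:w1}
Let $(P_\alpha)_{\alpha<\w_1}$ be a compact-finite family in $H$. Let $u,v\in H$, and for each $\alpha$ let $u_{\alpha,m}\to u$ and $v_{\alpha,m}\to v$ as $m\to\infty$. Suppose that for any $\alpha<\beta$ we have $u_{\alpha,m}v_{\beta,m}\in P_\alpha\cap P_\beta$ for all large $m$. Then $H$ has a $\Fin^{\w_1}$-fan, which is strong if the sets $P_\alpha$ are $\IR$-open.
\end{lemma}

\begin{proof}
Fix distinct numbers $r_\alpha\in[0,1]$. For $\alpha<\beta$ choose $m\ge1/|r_\alpha-r_\beta|$ with
$$w_{\alpha,\beta}:=u_{\alpha,m}v_{\beta,m}\in P_\alpha\cap P_\beta.$$
The family $(P_\alpha\cap P_\beta)_{\alpha<\beta}$ is compact-finite. Given a neighborhood $O$ of $uv$, take neighborhoods $V\ni u$ and $W\ni v$ with $VW\subset O$. For some $k\ge1$, infinitely many $\alpha$ satisfy $u_{\alpha,m}\in V$ and $v_{\alpha,m}\in W$ for all $m\ge k$. Infinitely many of these have $r_\alpha$ in one interval of length $1/k$, and $w_{\alpha,\beta}\in O$ for any two of them. So $(\{w_{\alpha,\beta}\})$ is not locally finite at $uv$.
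\end{proof}

\section{Free topological and paratopological groups}\label{s:G}

Let $H$ be one of the groups $\FG(X)$, $\FA(X)$, $\PG(X)$, $\PA(X)$. Each contains $X$ as a subspace, is algebraically free (Abelian) on $X$, and is Hausdorff. For the first two this is Markov's theorem \cite[\S7.1]{AT}. It follows for the other two, which are generated by $X$ and map continuously onto the first two. As in \cite{B}, no separation axiom is imposed on the target groups in the universal property.

Let $L_p(X)$ be the real linear space with basis $X$. For $\lambda=\sum\lambda_xx$ and any function $f:X\to\IR$ put
$$\lambda(f)=\sum\lambda_xf(x),\qquad\|\lambda\|=\sum|\lambda_x|,\qquad\supp\lambda=\{x:\lambda_x\ne0\}.$$
We give $L_p(X)$ the weakest topology making $\lambda\mapsto\lambda(f)$ continuous for all $f\in C(X)$. The next lemma is well known; compare \cite{Ga2}.

\begin{lemma}\label{l:L}
The map $\supp$ is a support map on $L_p(X)$. The sets $\{\lambda:\|\lambda\|>n\}$, $n\in\w$, are open and form a compact-finite family.
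\end{lemma}

\begin{proof}
The support of $\lambda$ meets an open set $U$ if and only if $\lambda(f)\ne0$ for some $f\in C(X)$ vanishing off $U$. Also $\|\lambda\|=\sup\{\lambda(f):f\in C(X),\ |f|\le1\}$. So the sets in question are open, and hence $\IR$-open.

Let $C\subset L_p(X)$ be compact. It is pointwise bounded on the Banach space of bounded continuous functions, so it is norm bounded by the Banach--Steinhaus theorem.

Suppose that some $g\in C(X)$ is unbounded above on $\bigcup_{\lambda\in C}\supp\lambda$. Choose $\lambda_n\in C$ and $x_n\in\supp\lambda_n\setminus\bigcup_{k<n}\supp\lambda_k$ with $g(x_n)>n$. Take $f_n\in C(X)$ equal to $1$ at $x_n$, and to $0$ on $\{g\le n\}$ and at the other points of $\bigcup_{k\le n}\supp\lambda_k$. Then $\lambda_n(f_n)\ne0$ and $\lambda_k(f_n)=0$ for $k<n$. So we can choose numbers $t_n$ recursively so that the locally finite sum $f=\sum t_nf_n\in C(X)$ satisfies $\lambda_n(f)=n$. This contradicts the compactness of $C$.
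\end{proof}

The inclusion $X\subset L_p(X)$ extends to a continuous homomorphism $d:H\to L_p(X)$. By Lemma~\ref{l:L}, $\sigma=\supp\circ\, d$ is a support map on $H$.

\begin{proof}[Proof of Theorems~\ref{t:G} and \ref{t:P}]
First assume (5) or (6); we prove (1). We may suppose that $X$ is not discrete, and fix a non-trivial sequence $s_m\to s$.
\smallskip

{\em Step 1: $X$ has no cofan.} The elements $c_{n,m}=(s^{-1}s_m)^n$ tend to the unit $e$ as $m\to\infty$. For $x\notin\{s,s_m\}$, the measure $d(xc_{n,m})=x+n(s_m-s)$ has norm $2n+1$ and has $x$ in its support. If $X$ had a cofan, Lemma~\ref{l:w} with $P_n=\{w:\|d(w)\|>n\}$ would give a strong $\Fin^\w$-fan.
\smallskip

{\em Step 2: $X=Y\oplus D$ with $Y$ a cosmic $k_\w$-space and $D$ discrete.} Otherwise the partition of Lemma~\ref{l:dec} has distinct members $X_\alpha$, $\alpha<\w_1$, containing the terms of non-trivial sequences $s_{\alpha,m}\to s_\alpha$. Put $u_{\alpha,m}=v_{\alpha,m}=s_\alpha^{-1}s_{\alpha,m}$. These sequences tend to $e$, and
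\begin{equation}\label{e:d}
d(u_{\alpha,m}v_{\beta,m})=s_{\alpha,m}+s_{\beta,m}-s_\alpha-s_\beta,
\end{equation}
with no cancellation when $m$ is large. Lemma~\ref{l:w1} with $P_\alpha=X_\alpha^\sigma$ gives a $\Fin^{\w_1}$-fan, contrary to (6). Under (5) the sets $X_\alpha$ are open, so the fan is strong, again a contradiction.
\smallskip

{\em Step 3: if $H$ is $\FG(X)$ or $\PG(X)$, then $D$ is countable.} We use a continuous version of the Magnus representation, or of the Fox derivative \cite{Ma,Fox}. The space $L_p(X)\times(0,\infty)$ is a topological group under $(\lambda,t)(\lambda',t')=(\lambda+t\lambda',tt')$.

We have $s\in Y$ and may assume that all $s_m\in Y$. A uniformly convergent series of Urysohn functions gives a continuous $\chi:X\to[1,2]$ with $\chi=1$ on $D\cup\{s\}$ and $t_m:=\chi(s_m)>1$ for all $m$. Extend $x\mapsto(x,\chi(x))$ to a continuous homomorphism on $H$, and let $d':H\to L_p(X)$ be its first coordinate. Then $\sigma'=\supp\circ\, d'$ is a support map.

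Suppose that $x_\alpha$, $\alpha<\w_1$, are distinct points of $D$. The elements $u_{\alpha,m}=v_{\alpha,m}=x_\alpha s^{-1}s_mx_\alpha^{-1}$ tend to $e$, and their images are $\big((1-t_m)x_\alpha+s_m-s,\ t_m\big)$. Hence
$$d'(u_{\alpha,m}v_{\beta,m})=(1-t_m)(x_\alpha+t_mx_\beta)+(1+t_m)(s_m-s),$$
whose support contains $x_\alpha$ and $x_\beta$. The singletons $\{x_\alpha\}$ are open and form a compact-finite family. So Lemma~\ref{l:w1} with $P_\alpha=\{x_\alpha\}^{\sigma'}$ gives a strong $\Fin^{\w_1}$-fan, a contradiction.
\smallskip

{\em Step 4: if $H$ is $\PG(X)$ or $\PA(X)$, then $Y$ is countable.} Here the assumption is (6). For $x\in X$ let $P_x$ be the set of all $w\in H$ such that $d(w)$ has a negative coefficient at $x$. We claim that $(P_x)_{x\in X}$ is compact-finite.

If a compact set $C$ meets infinitely many $P_x$, choose points $x_n$ and measures $\lambda_n\in d(C\cap P_{x_n})$ with $x_n\notin\bigcup_{k<n}\supp\lambda_k$. Since $X$ is regular, after passing to a subsequence the points $x_n$ have disjoint open neighborhoods $U_n$. Shrink $U_n$ so that it meets $\bigcup_{k\le n}\supp\lambda_k$ only in $x_n$. Then $\lambda_n(\mathbf 1_{U_n})<0$ and $\lambda_k(\mathbf 1_{U_n})=0$ for $k<n$. So we can choose $r_n\ge0$ recursively so that $f=-\sum r_n\mathbf 1_{U_n}$ satisfies $\lambda_n(f)\ge n$.

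The function $f$ is continuous as a map into $\IR$ with the topology of rays $(-\infty,t)$. This is an Abelian paratopological group, a usual test object in the subject (cf.\ \cite{EN}). Thus the homomorphic extension $w\mapsto d(w)(f)$ of $f$ is upper semicontinuous on $H$, and so it is bounded above on $C$. This contradiction proves the claim.

If $Y$ is uncountable, it contains an uncountable metrizable compact set. So there are non-trivial sequences $s_{\alpha,m}\to s_\alpha$, $\alpha<\w_1$, with distinct limits. Define $u_{\alpha,m}$ and $v_{\alpha,m}$ as in Step 2. By \eqref{e:d}, Lemma~\ref{l:w1} applies to the sets $P_{s_\alpha}$ and gives a $\Fin^{\w_1}$-fan, contrary to (6). This completes the proof of (1).
\smallskip

$(1)\Ra(2)$. This is the classical argument of \cite{MMO}; cf.\ \cite{Py} for paratopological groups. If $X$ is discrete, so is $H$. Let the topology of $X$ be determined by an increasing sequence of metrizable compact sets $C_n$. In the topological case put $Z_n=C_n^{-1}$. In the paratopological case $X$ is countable, and we let $Z_n$ be finite sets increasing to $X^{-1}$.

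The metrizable compact sets $K_n=(\{e\}\cup C_n\cup Z_n)^n\subset H$ cover $H$ and determine a $k_\w$-topology $\tau$ on it, finer than the original one. The sets $K_n\times K_n$ determine the topology of $(H,\tau)^2$ \cite{FT}, and $K_nK_n\subset K_{2n}$, so multiplication is $\tau$-continuous. In the topological case inversion is $\tau$-continuous too, as $K_n^{-1}=K_n$. The inclusion $X\to(H,\tau)$ is continuous, so by the universal property $\tau$ is the topology of $H$. Finally, in the Abelian cases the free group of $Y\oplus D$ is the product of those of $Y$ and $D$.
\smallskip

Under (2), $H$ is a topological sum of cosmic $k_\w$-spaces, and hence a $k$-space. Closures of the members of countable bases of the defining compact sets form a compact-countable closed $k$-network for $H$, and their traces form one for $X$. This gives (3). In the topological case it also gives (4), by Ascoli's theorem \cite[3.4.20]{En}. The implications $(3)\Ra(6)$ and $(4)\Ra(5)$ follow from Proposition~\ref{p:nofan}.
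\end{proof}

\section{Fans in functor-spaces}\label{s:F}

We now deduce Theorem~\ref{t:F} from the same Lemmas~\ref{l:dec}, \ref{l:w} and \ref{l:w1}. Throughout this section $F$ and $X$ are as in that theorem. Then $X$ is a $\bar\aleph_k$-space, and we may assume that it is not discrete.

A functor $F$ is {\em monomorphic} if it preserves injectivity of maps. For $A\subset Z$ we then regard $FA$ as a subset of $FZ$. It has {\em finite supports} if each $a\in FZ$ lies in $FA$ for some finite $A$; the intersection of all such $A$ is $\supp a$. We call $a\in F(n)$ {\em full} if $\supp a=n$. We write $a(z_0,\dots,z_{n-1})$ for $F\xi(a)$, where $\xi(i)=z_i$. The set $F_1(n)$ is the union of all $FA$ with $A\subset n$ and $|A|\le1$. The functor $F$
\begin{itemize}
\item is {\em continuous} if each $a\in F(n)$ defines a continuous map $Z^n\to FZ$ for every $Z$;
\item is {\em bounded} if each compact subset of $FZ$ lies in $FB$ for some bounded $B\subset Z$;
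\item is {\em $\II$-regular} if $FA$ is closed in $F\II$ for each closed $A\subset\II=[0,1]$;
\item {\em preserves preimages} if $(Ff)^{-1}(FA)=F(f^{-1}(A))$ for all continuous surjections $f$ and all non-empty subsets $A$ of the range;
\item {\em strongly fails to preserve preimages} if for some $n\ge2$ there is a full $a\in F(n+1)$ with $\supp Fr(a)\subset n-2$, where $r:n+1\to n$ is the retraction with $r(n)=n-1$.
\end{itemize}
A monad $(F,\delta,\mu)$ {\em preserves disjoint supports} if $\supp\delta(z)=\{z\}$ for all $z$, and $\supp\mu(w)=\bigcup_{u\in\supp w}\supp u$ for each $w\in FFZ$ for which the sets in this union are non-empty and pairwise disjoint.

The first lemma collects facts from \cite{BMZ} and \cite{B}.

\begin{lemma}\label{l:supp}
Let $|Z|\ge2$, $a\in FZ$ and $S=\supp a$.
\begin{enumerate}
\item[\textup{a)}] $a\in F(S\cup\{z\})$ for each $z\in Z$.
\item[\textup{b)}] If $S\ne\emptyset$ and a continuous map $f$ on $Z$ is injective on $S$, then $\supp Ff(a)=f(S)$.
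\item[\textup{c)}] The map $\sigma=\supp$ is a support map on $FX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a minimal finite $A\ni z$ with $a\in FA$. If $a\in FB$ with $B$ finite, retract $A\cup B$ onto $A$ by a map $r$ sending $B\setminus A$ to $z$. Then $a=Fr(a)\in F((A\cap B)\cup\{z\})$, so $A\setminus\{z\}\subset B$. Thus $A\subset S\cup\{z\}$.

(b) By (a), $Ff(a)\in F(f(S))$. Suppose that $Ff(a)\in FB$, where $B$ is finite and $f(x)\notin B$ for some $x\in S$. Choose $g:f(S)\cup B\to Z$ with $gf|S=\mathrm{id}$ and $x\notin g(B)$. Then $a=Fg(Ff(a))\in F(g(B))$, which contradicts $x\in S$.

(c) If $a\in FB$, then $\supp a\subset B$. So compact sets have bounded supports. Now let $U$ be open and $x\in U\cap\supp a$. Shrinking $U$, we may assume $U\ne X$. Take a continuous $f:X\to\II$, injective on $\supp a$, with $f(x)=1$ and $f\le\frac12$ off $U$. The set $\{b\in FX:Ff(b)\notin F[0,\frac12]\}$ is open. It contains $a$ by (b), and it lies in $U^\sigma$ by (a) with $z\notin U$. So $U^\sigma$ is open in the Tychonoff space $FX$.
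\end{proof}

\begin{lemma}\label{l:AB}
If $F$ does not preserve preimages, then some full $a\in F(n)$, $n\ge2$, has one of the following properties, where $c$ stands for the tuple of remaining arguments:
\begin{enumerate}
\item[\textup{(A)}] $a(c,y,y)$ does not depend on $y$;
\item[\textup{(B)}] $a(c,x,y,y)$ does not depend on $x$.
\end{enumerate}
If $F$ strongly fails to preserve preimages, then some full $a$ satisfies \textup{(B)}.
\end{lemma}

\begin{proof}
The last claim is immediate from the definition. If $F$ does not preserve preimages, there are $f$, $A$, $b$ with $Ff(b)\in FA$ and $b\notin F(f^{-1}(A))$. The domain of $f$ has at least two points, and Lemma~\ref{l:supp}(a) gives
$$f(\supp b)\not\subset\supp Ff(b).$$
Among all pairs $(f,b)$ with these two properties choose one with $S=\supp b$ of least size. By Lemma~\ref{l:supp}(b), $f(y)=f(z)$ for two distinct $y,z\in S$. Regard $b$ as a full element of $FS$.

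Let $r:S\to S$ send $z$ to $y$ and fix the other points, and put $b'=Fr(b)$. Then $\supp b'\subset S\setminus\{z\}$ and $Ff(b')=Ff(b)$. Since $f(S\setminus\{z\})=f(S)$, minimality shows that some $x\in S\setminus\{z\}$ is not in $\supp b'$. So $F\xi(b')$ depends neither on $\xi(x)$ nor on $\xi(z)$, and it equals $F\xi(b)$ when $\xi(y)=\xi(z)$. Thus $b$ satisfies (A) if $x=y$, and (B) otherwise.
\end{proof}

The next lemma is a variant of \cite[Theorem 7.1]{BBK}. We derive it from O'Meara's theorem that a first-countable regular space with a $\sigma$-locally finite $k$-network is metrizable (see \cite{OM} or \cite[\S11]{Gr84}).

\begin{lemma}\label{l:met}
If $X$ is not metrizable, then there are a compact set $K$ and a compact-finite family $(V_n)_{n\in\w}$ of open sets, each containing the terms of a sequence that converges to a point of $K$.
\end{lemma}

\begin{proof}
Assume that there are no such sets. Take a closed $k$-network $\N=\bigcup\N_n$, stable under finite intersections, with $\N_n$ increasing and locally finite. Say that $P$ {\em absorbs} $K$ if each sequence converging to a point of $K$ is eventually in $P$.

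Let $K\subset W\subset\overline W\subset U$, with $K$ compact and $W,U$ open. Let $P_n$ be the union of the finitely many members of $\N_n$ that meet $K$ and lie in $U$. Let $Q_n$ be the union of the members of $\N_n$ that miss $K$. The open sets $V_n=W\setminus(P_n\cup Q_n)$ form a compact-finite family, because each compact subset of $\overline W$ is covered by finitely many members lying in $U$. So some $V_n$ contains no sequence converging to a point of $K$, and then $P_n$ absorbs $K$.

As $U$ varies, only countably many sets $P_n$ arise. Their finite intersections give a decreasing sequence $(B_n(K))$ of finite unions of members of $\N$ that absorb $K$ and converge to $K$. If $y_n\in B_n(K)$, then $K\cup\{y_n\}_{n\in\w}$ is compact. So by (F1),
\begin{equation}\label{e:sub}
\text{$(y_n)$ has a subsequence converging to a point of $K$.}
\end{equation}

Let $X_s$ be $X$ with the topology of sequentially open sets. By (F1) it has the same compact subspaces as $X$. By \eqref{e:sub}, $(B_n(K))$ converges to $K$ in $X_s$ as well, so $\N$ is a $k$-network for $X_s$.

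For any $P\subset X$, the points absorbed by $P$ form a sequentially open subset of $P$. Indeed, suppose that $z_n\to z$ and that $P$ absorbs $z$ but no $z_n$. Put $K=\{z\}\cup\{z_n\}_{n\in\w}$ and take $f\in C(X)$ whose only zero in $K$ is $z$. There are $y_n\in B_n(K)\setminus P$ with $|f(y_n)-f(z_n)|<2^{-n}$. By \eqref{e:sub}, a subsequence of $(y_n)$ converges to $z$, which is impossible.

Hence the closed sets $B_n(\{x\})$ form a neighborhood base at $x$ in $X_s$. By O'Meara's theorem $X_s$ is metrizable. The Tychonoff $k_\IR$-space $X$ has the same continuous real functions as $X_s$, so $X=X_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:F}]
In all three cases there is a full $p\in F(k+2)$ for some $k\ge0$, by Lemma~\ref{l:supp}(a) or Lemma~\ref{l:AB}. Fix distinct $e_1,\dots,e_k\in X$ and make $FX$ a topological magma by
$$uv=\mu_X\big(p(\delta(e_1),\dots,\delta(e_k),u,v)\big).$$
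Lemma~\ref{l:supp}(b) and the preservation of disjoint supports give the rule that we use below: if $\supp u$ and $\supp v$ are non-empty, disjoint and contain no $e_i$, then both lie in $\supp(uv)$.
\smallskip

1. {\em If $X$ has a cofan, then it is metrizable.} Otherwise take the sets $V_n$ of Lemma~\ref{l:met} and the sequences $(y_{n,m})_m$ in them. Discard the finitely many $V_n$ that contain some $e_i$. Lemma~\ref{l:w} with $c_{n,m}=\delta(y_{n,m})$ and $P_n=V_n^\sigma$ then gives a strong $\Fin^\w$-fan. If $X$ has no cofan, apply Lemma~\ref{l:dec}(a).
\smallskip

2, 3. Take $a$ from Lemma~\ref{l:AB}. Fix two tuples $c,c'$ of the length required there, and a non-trivial sequence $s_m\to s$. Choose them so that the entries of $c$ and $c'$, the points $e_i$ and the terms $s_m$ are all distinct. Together with $s$ they form a compact set $E$.

Let $V\subset X\setminus E$ be open. In case (A), call $V$ {\em good} if it contains a non-trivial sequence $y_m\to y$ with its limit, and put
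$$u^V_m=a(c,y,y_m),\qquad v^V_m=a(c',y,y_m).$$
In case (B), call $V$ {\em good} if it contains a point $x$, and put
$$u^V_m=a(c,x,s_{4m},s_{4m+1}),\qquad v^V_m=a(c',x,s_{4m+2},s_{4m+3}).$$
In both cases the two sequences have limits that do not depend on $V$. The supports of their terms meet $V$ and contain no $e_i$. For disjoint good sets $V$ and $W$, the supports of $u^V_m$ and $v^W_m$ are disjoint. So Lemmas~\ref{l:w} and \ref{l:w1}, applied to the sets $V^\sigma$, show that:
\begin{enumerate}
\item[(i)] if $X$ has a cofan, then every compact-finite family of good sets is finite;
\item[(ii)] every disjoint compact-finite family of good sets is countable.
\end{enumerate}

Consider case (B). If $X$ had a cofan, some $f\in C(X)$ would be unbounded above, and the sets $\{f>n\}$ with $n$ large would contradict (i). So by Lemma~\ref{l:dec}(a), $X$ is a topological sum of cosmic $k_\w$-spaces. Only finitely many summands meet $E$, so by (ii) there are countably many summands. Thus $X$ is a cosmic $k_\w$-space. This proves (3), and also (2) in case (B).

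Consider case (A). If $X$ has a cofan, then it is metrizable by part 1. Its closed set of non-isolated points is bounded, by the same use of (i), and hence compact. If $X$ has no cofan, then (ii) and Lemma~\ref{l:dec} give $X=Y\oplus D$ as required.
\end{proof}

\section{Some counterexamples}\label{s:ex}

The following examples justify the two corrections in Theorem~\ref{t:F}.

\begin{example}
In parts \textup{(2)} and \textup{(3)} of Theorem~\ref{t:F}, and in condition \textup{(5)} of Theorem~\ref{t:G}, $\w_1$ cannot be replaced by $\w$.
\end{example}

\begin{proof}
The functor $\FG$ has all the general properties listed in Theorem~\ref{t:F}; for the topological ones see \cite[Chapter 7]{AT}. The word $xy^{-1}zx^{-1}$ shows that it fails, and strongly fails, to preserve preimages. Let $X=D\times(\w+1)$ with $D$ uncountable and discrete. This metrizable space satisfies none of the conclusions in question.

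Any countable subset of $\FG(X)$ lies in the subgroup generated by $Y=D_0\times(\w+1)$ for some countable $D_0\subset D$. This subgroup is a retract of $\FG(X)$, topologically isomorphic to $\FG(Y)$, so it is a closed $k_\w$-subspace. By Proposition~\ref{p:nofan}, $\FG(X)$ has no $\Fin^\w$-fan. The same argument applies to $\FA(X)$.
\end{proof}

\begin{example}
The continuity of $F$ cannot be omitted from Theorem~\ref{t:F}.
\end{example}

\begin{proof}
Let $FZ=\bigoplus_{n\ge1}Z^n$, where $Z^n$ has the weakest topology making all separately continuous real functions continuous. A map from $Z^n$ to a Tychonoff space is then continuous if and only if it is separately continuous. So concatenation of words makes $F$ a monad. The support of a word is the set of its letters, so this monad preserves disjoint supports and $F(2)\ne F_1(2)$. The functor is monomorphic and has finite supports. It is bounded and $\II$-regular because the topology of $Z^n$ refines the product topology.

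If $X$ is a $k_\IR$-space, so is $FX$, since a function continuous on compact sets is separately continuous. By Proposition~\ref{p:nofan}, $FX$ then has no strong $\Fin^\kappa$-fan. Now let $X$ be the topological sum of the rationals and the Fr\'echet--Urysohn fan. It satisfies the hypotheses of Theorem~\ref{t:F}, but it is neither metrizable nor a topological sum of $k_\w$-spaces.
\end{proof}

\end{document}
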